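\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\dot{B}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{A short proof of ill-posedness for the Oldroyd-B model in the critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\hrulefill

\noindent{\bf Abstract:} Li, Yu and Zhu \cite{LYZ} showed that a corotational Oldroyd-B model is ill-posed in $\B^{d/p-1}_{p,r}(\R^d)\times\B^{d/p}_{p,r}(\R^d)$ for $d\ge2$, $1\le p\le\infty$ and $1<r\le\infty$. We give a short proof based on the classical $H^m$ energy estimate, a maximum principle and the scaling of the system. No equation has to be estimated in a Besov space. The proof yields norm inflation, with one sequence of compactly supported data serving for all $p$ and $r$.

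\noindent\hrulefill

\section{Introduction}

This paper concerns the corotational Oldroyd-B model on $\R^d$, $d\ge2$:
\begin{equation}\label{OB}
\begin{cases}
\pa_tu+u\cdot\na u-\Delta u+\na\mathrm{p}=\Div\tau,\\
\pa_t\tau+u\cdot\na\tau+\tau\omega-\omega\tau=0,\\
\Div u=0,\\
(u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}
Here $u$ is the velocity of a viscoelastic fluid, $\mathrm p$ is the pressure, the $d\times d$ matrix $\tau$ is the elastic stress, and $\omega=(\na u-\na^\top u)/2$. The second equation says that the flow carries the stress and rotates it.

\subsection{A review of related results}

For models of Oldroyd type, strong solutions in Sobolev spaces go back to Guillop\'e and Saut \cite{GS}, global weak solutions in the corotational case to Lions and Masmoudi \cite{LM}, and the theory in critical Besov spaces to Chemin and Masmoudi \cite{CM}. De Anna and Paicu \cite{AP} proved local existence and uniqueness for \eqref{OB} in $\B^{d/p-1}_{p,1}\times\B^{d/p}_{p,1}$ when $d\ge3$ and $1\le p<2d$. The range $2d\le p<\infty$ is treated in a recent preprint of Guo \cite{Guo}.

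The situation changes when the summation index exceeds $1$. For the non-resistive MHD equations, Chen, Nie and Ye \cite{CNY} obtained norm inflation in $\B^{d/p-1}_{p,r}\times\B^{d/p}_{p,r}$ for $r>1$; see \cite{BGG,Wang} for later results on that system in other spaces. For \eqref{OB}, Li, Yu and Zhu proved the following theorem.

\begin{theorem}[\cite{LYZ}]\label{old}
Fix $d\ge2$, $1\le p\le\infty$ and $1<r\le\infty$. There are Schwartz data $(u_0^n,\tau_0^n)$ tending to $0$ in $\B^{d/p-1}_{p,r}\times\B^{d/p}_{p,r}$, positive times $T_n\to0$ and a constant $c_0>0$ for which the corresponding smooth solutions of \eqref{OB} obey $\|\tau^n(T_n)\|_{\B^{d/p}_{p,r}}\ge c_0$.
\end{theorem}

Their proof, the only earlier one that we know of, starts from data with carefully placed anisotropic Fourier supports. It uses the local theory of \cite{AP}, estimates at five levels of regularity in time-dependent Besov spaces, and a Besov bound for composition with the flow. None of these is needed below.

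\subsection{Main Result}

We prove the following statement, which contains Theorem \ref{old}.

\begin{theorem}\label{main}
Let $d\ge2$. There are a constant $c>0$ and, for all large integers $n$, real-valued data $(u_0^n,\tau_0^n)\in C_c^\infty(\R^d)$ with $\Div u_0^n=0$, positive times $T_n\to0$ and corresponding smooth solutions $(u^n,\tau^n)$ of \eqref{OB} on $[0,T_n]$ such that, for all $1\le p\le\infty$ and $1<r\le\infty$,
\begin{equation}\label{small}
\lim_{n\to\infty}\Big(\|u_0^n\|_{\B^{d/p-1}_{p,r}}+\|\tau_0^n\|_{\B^{d/p}_{p,r}}\Big)=0
\end{equation}
and
\begin{equation}\label{large}
\|\tau^n(T_n)\|_{\B^{d/p}_{p,r}}\ge c\,n .
\end{equation}
\end{theorem}

\begin{remark}
The solution map is therefore unbounded near the origin, and not only discontinuous there. The matrices $\tau_0^n(x)$ that we use are symmetric and positive semidefinite.
\end{remark}

\subsection{Main Idea}

If $(v,\sigma)$ solves \eqref{OB} and $\ell>0$, then so does
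\begin{equation}\label{scale}
u(t,x)=\ell\,v(\ell^2t,\ell x),\qquad \tau(t,x)=\ell^2\sigma(\ell^2t,\ell x),
\end{equation}
with the pressure scaled like the stress. Indeed, every term of the first equation gains the factor $\ell^3$ and every term of the second gains $\ell^4$. This symmetry, recorded in \cite{AP}, preserves the critical norm of the velocity but multiplies that of the stress by $\ell^2$. So we may work at unit scale with a stress as small as we please, where the classical theory applies, and recover its size afterwards.

At unit scale we take a small multiple of one fixed vortex, and a stress that equals a constant matrix on the support of the vortex. The vortex rotates this matrix by different amounts at different points, which creates an oscillation proportional to the value of the constant. Since $r>1$, that value can be arbitrarily large compared with the critical norm of the initial stress.

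\begin{remark}
The mechanism itself is that of \cite{CNY,LYZ}: a low-frequency factor, large in $L^\infty$ but small in $\B^{d/p}_{p,r}$, multiplies the velocity gradient, and the product is detected by a first-order expansion in time. Our cut-off is a smooth form of the classical truncated logarithm (see \cite{Mo}). A locally constant background also appears in \cite{BGG}. Solving at unit scale with a small parameter and then rescaling is a familiar route to norm inflation \cite{CCT}. What we add is the combination of \eqref{scale} with a maximum principle, which replaces all the Besov estimates for the solution.
\end{remark}

\noindent{\bf Organization of this paper.} Section \ref{sec2} collects the elementary tools. Section \ref{sec3} contains the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec2}

{\bf Notation.} We write $(\na u)_{ij}=\pa_iu_j$. For real matrices, $[A,B]=AB-BA$, $A:B=\operatorname{tr}(A^\top B)$ and $|A|^2=A:A$. The Leray projector is denoted by $\PP$, and $H^\infty=\bigcap_kH^k$. Constants $C$ depend only on $d$ and on the fixed functions $\varphi$ and $\psi$ below, and constants $C_k$ may also depend on $k$.

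Fix a smooth radial function $\varphi$, supported in an annulus, with $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Put $\dot\Delta_j=\varphi(2^{-j}D)$ and
\[
\|f\|_{\B^s_{p,r}}=\Big\|\big(2^{js}\|\dot\Delta_jf\|_{L^p}\big)_{j\in\Z}\Big\|_{\ell^r}.
\]
We apply this norm only to functions in $L^1$ or $L^2$, so there is no ambiguity modulo polynomials.

\begin{lemma}\label{besov}
For $s\in\R$ and $1\le p,r\le\infty$ we have
\begin{gather}
\|f(\ell\,\cdot)\|_{\B^s_{p,r}}=\ell^{s-d/p}\|f\|_{\B^s_{p,r}}\qquad(\ell\in2^{\Z}),\label{dil}\\
\|f\|_{\B^0_{\infty,\infty}}\le C\min\big\{\|f\|_{L^\infty},\|f\|_{\B^{d/p}_{p,r}}\big\},\label{emb}\\
\|\na f\|_{\B^{d/p-1}_{p,r}}+\|f\|_{\B^{d/p}_{p,r}}\le C\|f\|_{W^{d+1,1}}.\label{fin}
\end{gather}
\end{lemma}

\begin{proof}
The identity \eqref{dil} follows from $\dot\Delta_j(f(2^k\cdot))=(\dot\Delta_{j-k}f)(2^k\cdot)$. The rest follows from the inequalities of Young and Bernstein \cite[Lemma 2.1]{BCD}, which give $\|\dot\Delta_jf\|_{L^\infty}\le C\|f\|_{L^\infty}$ and
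\[
\|\dot\Delta_jf\|_{L^\infty}+2^{j(d/p-1)}\|\dot\Delta_j\na f\|_{L^p}\le C2^{jd/p}\|\dot\Delta_jf\|_{L^p}\le C\min\{2^{jd},2^{-j}\}\|f\|_{W^{d+1,1}}.\qedhere
\]
\end{proof}

\begin{lemma}[Moser inequalities, see {\cite[Lemma 3.4]{MB}}]\label{moser}
For $f,g\in H^\infty$, an integer $k\ge1$ and $|\alpha|\le k$,
\begin{align*}
\|fg\|_{H^k}&\le C_k\big(\|f\|_{L^\infty}\|g\|_{H^k}+\|f\|_{H^k}\|g\|_{L^\infty}\big),\\
\|\pa^\alpha(fg)-f\pa^\alpha g\|_{L^2}&\le C_k\big(\|\na f\|_{L^\infty}\|g\|_{H^{k-1}}+\|f\|_{H^k}\|g\|_{L^\infty}\big).
\end{align*}
\end{lemma}

\begin{lemma}[Maximum principle]\label{max}
Let $v$ be a smooth vector field on $[0,T]\times\R^d$ with $v$ and $\na v$ bounded. Let $\omega=(\na v-\na^\top v)/2$ and
\[
\LL w=\pa_tw+v\cdot\na w-[\omega,w].
\]
Then every smooth matrix field $w$ with $w(0)=0$ satisfies
\[
\|w(t)\|_{L^\infty}\le\int_0^t\|\LL w(s)\|_{L^\infty}\dd s .
\]
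\end{lemma}

\begin{proof}
Since $\omega$ is skew-symmetric, $w:[\omega,w]=\operatorname{tr}\big(\omega(ww^\top-w^\top w)\big)=0$. Hence, for any smooth $w$,
\begin{equation}\label{id}
(\pa_t+v\cdot\na)|w|^2=2\,w:\LL w .
\end{equation}
Along a trajectory of $v$, therefore, $|w|$ grows at a rate of at most $|\LL w|$. Every point $(t,x)$ lies on a trajectory starting at time $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Throughout this section $m=d+3$.

\subsection{Construction of initial data}

Fix $\psi\in C_c^\infty(\{|x|<2\})$ with $0\le\psi\le1$ and $\psi=1$ on $\{|x|\le1\}$. Define
\[
U=(-\pa_2\psi,\pa_1\psi,0,\dots,0),\qquad E=e_1\otimes e_1,\qquad
\chi_n(x)=2^{-n}\sum_{j=1}^{2^n}\psi(2^{-j}x).
\]
Then $\Div U=0$, and
\begin{equation}\label{chi}
\chi_n=1\ \text{ in a neighbourhood of }\operatorname{supp}U,\qquad \|\chi_n\|_{W^{1,\infty}}\le C.
\end{equation}
Choose $\ell_n\ge n$ to be a power of $2$, so large that $a_n:=n^2\ell_n^{-2}$ satisfies $a_n\|\chi_n\|_{H^m}\le1/n$. The data at unit scale are
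\begin{equation}\label{unit}
v_0^n=\frac1nU,\qquad\sigma_0^n=a_n\chi_nE,\qquad\text{so that}\qquad\|(v_0^n,\sigma_0^n)\|_{H^m}\le\frac Cn .
\end{equation}
The data of Theorem \ref{main} are their images under \eqref{scale} with $\ell=\ell_n$:
\begin{equation}\label{data}
u_0^n(x)=\frac{\ell_n}{n}U(\ell_nx),\qquad\tau_0^n(x)=n^2\chi_n(\ell_nx)E .
\end{equation}

\subsection{Estimation of initial data}

\begin{proposition}\label{pro1}
For $1\le p,r\le\infty$,
\[
\|u_0^n\|_{\B^{d/p-1}_{p,r}}\le\frac Cn,\qquad\|\tau_0^n\|_{\B^{d/p}_{p,r}}\le Cn^2\,2^{-n(1-1/r)}.
\]
In particular, \eqref{small} holds when $r>1$.
\end{proposition}

\begin{proof}
By \eqref{dil}, neither norm depends on $\ell_n$, and the first bound follows from \eqref{fin}. The sequence $b_k=2^{kd/p}\|\dot\Delta_k\psi\|_{L^p}$ has $\ell^1$ norm at most $C$, again by \eqref{fin}. Moreover,
\[
2^{kd/p}\|\dot\Delta_k\chi_n\|_{L^p}\le2^{-n}\sum_{j=1}^{2^n}b_{k+j}.
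\]
As a sequence in $k$, the right side has $\ell^1$ norm at most $C$ and $\ell^\infty$ norm at most $C2^{-n}$. Its $\ell^r$ norm is thus at most $C2^{-n(1-1/r)}$.
\end{proof}

\subsection{Local well-posedness at unit scale}

The next statement is classical. We include the proof for completeness.

\begin{proposition}\label{pro2}
There is $t_0>0$, depending only on $d$, with the following property. If $(v_0,\sigma_0)\in H^\infty$, $\Div v_0=0$ and $\delta:=\|(v_0,\sigma_0)\|_{H^m}\le1$, then \eqref{OB} has a unique solution $(v,\sigma)\in C^\infty([0,t_0];H^\infty)$ with these data, and
\begin{equation}\label{lip}
\|v(t)\|_{W^{1,\infty}}+\|\pa_tv(t)\|_{W^{1,\infty}}\le C\delta\qquad(0\le t\le t_0).
\end{equation}
\end{proposition}

\begin{proof}
For integers $k\ge m$, let $Y_k=\|v\|_{H^k}^2+\|\sigma\|_{H^k}^2$. Take the $H^k$ inner product of the equations with $(v,\sigma)$. Using $\Div v=0$, Lemma \ref{moser} and $H^m\subset W^{1,\infty}$, we get
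\[
\tfrac12Y_k'+\|\na v\|_{H^k}^2\le C_kY_m^{1/2}Y_k+C_k\big(1+Y_m^{1/2}\big)Y_k^{1/2}\|\na v\|_{H^k}.
\]
The last term accounts for $\Div\sigma$ and for the top-order derivatives of $\omega$ in $[\omega,\sigma]$. By Young's inequality,
\[
Y_k'\le C_k(1+Y_m)Y_k .
\]
Choose $t_0$ with $e^{5C_mt_0}\le2$. A continuity argument with $k=m$ gives $Y_m\le2\delta^2$ on $[0,t_0]$. Gronwall's inequality then bounds every $Y_k$ on the same interval.

To construct the solution, use Friedrichs' method: apply the Fourier projection onto $\{|\xi|\le R\}$ to the data and the nonlinear terms, and eliminate the pressure with $\PP$. This gives an ODE in the space of $L^2$ pairs $(v,\sigma)$ with spectrum in that ball and $\Div v=0$. Both projections are self-adjoint and commute with derivatives, so the above bounds hold uniformly in $R$. The equations then bound the time derivatives in every $H^k$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,t_0];H^k_{\rm loc})$ for every $k$, as $R\to\infty$, to a solution with the same bounds. Smoothness in time follows from the equations, and uniqueness from the $L^2$ estimate for the difference of two solutions.

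Finally, $\pa_tv=\Delta v+\PP(\Div\sigma-v\cdot\na v)$ has $H^{m-2}$ norm at most $C\delta$. Since $H^{m-2}\subset W^{1,\infty}$, this proves \eqref{lip}.
\end{proof}

\subsection{Norm inflation}

For large $n$, Proposition \ref{pro2} applies to the data \eqref{unit}, with $\delta\le C/n$. Let $(v,\sigma)$ be the solution. We suppress the index $n$, and write $\omega$ and $\omega_0$ for the vorticity tensors of $v$ and $v_0=U/n$. Set
\[
\Sigma=\chi_nE,\qquad P=[\omega_0,E].
\]

\begin{proposition}\label{pro3}
For $0\le t\le t_0$,
\[
\big\|a_n^{-1}\sigma(t)-\Sigma-tP\big\|_{L^\infty}\le\frac{Ct^2}{n}.
\]
\end{proposition}

\begin{proof}
Let $w=a_n^{-1}\sigma-\Sigma-tP$, so that $w(0)=0$. The stress equation reads $\LL\sigma=0$, and \eqref{chi} gives $v_0\cdot\na\Sigma=0$ and $[\omega_0,\Sigma]=P$. Hence
\[
-\LL w=\LL(\Sigma+tP)=(v-v_0)\cdot\na\Sigma-[\omega-\omega_0,\Sigma]+t\big(v\cdot\na P-[\omega,P]\big).
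\]
By \eqref{chi} and \eqref{lip},
\[
\|\Sigma\|_{W^{1,\infty}}\le C,\qquad\|v(t)-v_0\|_{W^{1,\infty}}\le\frac{Ct}n,\qquad\|v(t)\|_{W^{1,\infty}}+\|P\|_{W^{1,\infty}}\le\frac Cn .
\]
Thus $\|\LL w(t)\|_{L^\infty}\le Ct/n$, and Lemma \ref{max} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We read Proposition \ref{pro3} in the $(1,2)$ entry. There
\[
\Sigma_{12}=0,\qquad P_{12}=-(\omega_0)_{12}=-\frac gn,\qquad\text{where }g=\tfrac12(\pa_1^2+\pa_2^2)\psi .
\]
The test function $g$ is not zero, since $\widehat g=-\frac12(\xi_1^2+\xi_2^2)\widehat\psi$. So $\kappa:=\|g\|_{\B^0_{\infty,\infty}}$ is positive and independent of $n$. By \eqref{emb} and Proposition \ref{pro3},
\[
\|\sigma_{12}(t)\|_{\B^0_{\infty,\infty}}\ge\frac{a_n}{n}\big(\kappa t-Ct^2\big)\qquad(0\le t\le t_0).
\]
Fix $t_*\in(0,t_0]$, independent of $n$, with $Ct_*\le\kappa/2$.

Define $(u^n,\tau^n)$ by \eqref{scale} with $\ell=\ell_n$, and let $T_n=t_*\ell_n^{-2}$, which tends to $0$. Then $(u^n,\tau^n)$ is a smooth solution of \eqref{OB} on $[0,T_n]$ with the data \eqref{data}. By \eqref{emb}, \eqref{dil} and $\ell_n^2a_n=n^2$,
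\[
C\|\tau^n(T_n)\|_{\B^{d/p}_{p,r}}\ge\|\tau^n_{12}(T_n)\|_{\B^0_{\infty,\infty}}
=\ell_n^2\|\sigma_{12}(t_*)\|_{\B^0_{\infty,\infty}}\ge\frac{\kappa t_*}{2}\,n .
\]
This is \eqref{large}, and \eqref{small} was shown in Proposition \ref{pro1}.
\end{proof}

\begin{remark}
The solutions stay in the critical space, so the left side of \eqref{large} is finite. Indeed, by \eqref{id}, $|\sigma|$ is transported by the bounded field $v$, so for each $n$ the support of $\sigma$ remains in a fixed ball. Hence $\sigma$ and $v\otimes v$ belong to $C([0,t_0];W^{d+1,1})$, which is contained in $C([0,t_0];\B^{d/p}_{p,1})$ by \eqref{fin}. The operator $\PP\Div$ maps $\B^{d/p}_{p,1}$ to $\B^{d/p-1}_{p,1}$ (see \cite[Lemma 2.2]{BCD}), so Duhamel's formula gives $v\in C([0,t_0];\B^{d/p-1}_{p,1})$. After rescaling, $(u^n,\tau^n)\in C([0,T_n];\B^{d/p-1}_{p,r}\times\B^{d/p}_{p,r})$ for all $p$ and $r$.
\end{remark}

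\end{document}
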